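\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\openset}{\mathcal{O}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\feld}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{The Reeh-Schlieder Property for Interacting Quantum Fields on Two-Dimensional Stationary Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the $P(\phi)_2$ model satisfies the timelike tube theorem in its sharp form on every smooth two-dimensional stationary spacetime: an open set and its timelike envelope have the same von Neumann algebra. It follows that all locally normal ground- and KMS-states have the Reeh-Schlieder property. The results are non-perturbative, hold for all values of the coupling constants, and require no analyticity of the metric. They rest on a three circles theorem for the interacting Euclidean field.
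\end{abstract}

{\small \bf Mathematics Subject Classification (2020):} 81T05, 81T08, 81T20, 35B60

\section{Introduction}

In Minkowski spacetime the spectrum condition has two well known consequences which do not distinguish between free and interacting fields. The vacuum vector is cyclic for the algebra of any nonvoid open region (\cite{RS}), and the algebra of a thin timelike tube contains that of the double cone spanned by the tube (\cite{Borchers,Araki}). There is a thermal version of the first statement as well (\cite{Jaekel}). The proofs use analytic continuation in the spatial variables, which is not available on a background that is merely smooth.

For linear fields the field equation can be used instead. After work of Verch on the ultrastatic case (\cite{Verch}), Strohmaier showed in \cite{Str1} that ground- and KMS-states of linear fields (quasifree in the bosonic case) have the Reeh-Schlieder property on any connected smooth stationary spacetime. He derived this from a tube theorem, which in turn comes from unique continuation for elliptic equations. The sharp tube theorem for the Klein-Gordon field on spacetimes analytic in time was proved in \cite{Str2}.

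For interacting fields the corresponding theorems assume a real analytic spacetime and a state obeying an analytic microlocal spectrum condition. Under such hypotheses the Reeh-Schlieder property is due to Strohmaier, Verch and Wollenberg (\cite{SVW}) and the tube theorem to Strohmaier and Witten (\cite{SW1,SW2}). The $P(\phi)_2$ model on de Sitter space is treated in \cite{BJM}. On smooth spacetimes the deformation argument of Sanders (\cite{Sanders}) gives physical states which are cyclic for one prescribed region, and an abstract argument gives states which are cyclic for all regions, but neither applies to a given ground- or KMS-state. As far as we know, neither theorem has been established for the ground- or KMS-states of any interacting relativistic model on a non-analytic spacetime. The method of \cite{Str1} does not carry over, because the matrix elements of an interacting field do not satisfy a closed linear differential equation.

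In this paper we prove both theorems for scalar fields with polynomial self-interaction in two dimensions. Theorem \ref{tube} states that on a smooth stationary spacetime the algebra of an open set coincides with the algebra of its timelike envelope, in every locally normal representation. Our main theorem, theorem \ref{mainth}, states that every locally normal ground- or KMS-state has the Reeh-Schlieder property. There is no restriction on the degree or the strength of the interaction, on the temperature, or on the behaviour of the metric at infinity. The couplings may depend on the position, so fields in Minkowski spacetime subject to static external potentials are covered too.

Our substitute for elliptic unique continuation is an inequality of Hadamard three circles type for the Euclidean field (theorem \ref{three}). We describe the field in a disc by a Markov process in the radial variable, as is done for Liouville theory in \cite{GKRV}; see \cite{Pickrell} for the related Segal amplitudes of the $P(\phi)_2$ model. A boundary condition then evolves inwards under a parabolic equation in infinitely many variables. We apply to it the logarithmic convexity method for backward uniqueness (\cite{LM,AN}), whose hypothesis turns out to follow from Nelson's stability estimate. To pass from real to imaginary time we smooth an element of the commutant with a Gaussian. This device was used for the linear wave equation by Robbiano and H\"ormander (\cite{Robbiano,Hormander}), and the sharp linear result is due to Tataru (\cite{Tataru}). We reach the sharp result by taking for the discs conformal images which almost fill a sector of opening slightly larger than $\pi/2$.

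Nelson's estimate and conformal mappings both confine the proof to two dimensions, and we make no claim about interacting fields in higher dimensions. In two dimensions the result makes Tomita-Takesaki theory available for the local algebras of interacting fields in their equilibrium states, on arbitrary stationary backgrounds.

\section{Interacting fields in two dimensions}

Let $\Sigma$ be the real line or a circle. We write $(t,x)$ for the points of $\rz\times\Sigma$ with its flat Lorentzian metric, and $z=(\tau,x)$ when the Euclidean metric is meant. Throughout, $n\geq4$ is an even integer. Scalar products are linear in the second argument, and constants $C$ may change from line to line.

\subsection{Wick polynomials}

Let $\mu$ be the centred Gaussian measure on $\mathcal D'(\rz\times\Sigma)$ with covariance $(1-\Delta)^{-1}$, and let $\E$ be its expectation. The sharp time fields $\phi_\tau=\phi(\tau,\cdot)$ form a stationary Markov process. Their common law $\mu_\Sigma$ has covariance $\frac12(1-\partial_x^2)^{-1/2}$. We shall also need the Gaussian measure $\nu_1$ on distributions on the unit circle under which the $k$-th Fourier coefficient has variance $1/(2\max(|k|,1))$. The spaces $L^2(\mu_\Sigma)$ and $L^2(\nu_1)$ are Fock spaces. Their free Hamiltonians are the second quantizations of $(1-\partial_x^2)^{1/2}$ and of $\max(|k|,1)$.

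We use the Markov property and the formula for a change of Wick ordering as they are found in \cite{Simon,GJ}, together with the following two standard facts.

\begin{lem}[Nelson's estimate]\label{nelson}
Let $\phi$ have law $\mu$, $\mu_\Sigma$ or $\nu_1$. Let $\Lambda$ be a Borel subset of a fixed compact set and let $0\leq\chi\leq1$ be measurable. Let $Q$ be a real polynomial of degree $n$ whose coefficients are measurable functions on $\Lambda$ bounded by $C_0$, the leading one being at least $1/C_0$. Put $V=\int_\Lambda\chi\,\wick{Q(\phi)}$. Then the $L^p$-norms of $V$ and $e^{-V}$, $p<\infty$, are bounded in terms of $p$ and $C_0$. If $\chi=1$, the same holds for $V-\sum_j\phi(f_j)^2$, where the $f_j$ are finitely many fixed bounded real functions vanishing outside $\Lambda$.
\end{lem}

For the first statement see \cite[Ch.~V]{Simon} or \cite[Ch.~8]{GJ}; the proof is the same for the three covariances, all of which have a logarithmic singularity. For the second, note that for large $C$ the random variable $C\int_\Lambda\wick{\phi^2}-\sum_j\phi(f_j)^2$ is, up to a constant, a Wick ordered nonnegative Hilbert-Schmidt quadratic form. The exponential of its negative therefore lies in every $L^p$, and $C\phi^2$ can be absorbed into $Q$.

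\begin{lem}[{\cite{SHK}, \cite[Thm.~X.58]{ReedSimon}, \cite[Ch.~V]{Simon}}]\label{hyper}
Let $H_0$ be the free Hamiltonian on $L^2(\mu_\Sigma)$ or $L^2(\nu_1)$ and let $V$ be any of the random variables of lemma \ref{nelson}. Then $H_0+V$ is essentially selfadjoint on $C^\infty(H_0)$. Its closure $H$ has a lower bound which depends only on a fixed $L^p$-norm of $e^{-V}$. The semigroup $e^{-TH}$ is given by the Feynman-Kac formula, and for each $p<\infty$ it maps $L^2$ boundedly into $L^p$ if $T$ is large.
\end{lem}

\subsection{The Hamiltonian and the local algebras}\label{model}

Fix a polynomial
\begin{gather*}
 P(x,\phi)=\sum_{j=0}^na_j(x)\phi^j,\qquad a_j\in C^\infty(\Sigma,\rz),\quad a_n>0,
\end{gather*}
and a cutoff function $\chi\in C_0^\infty(\Sigma)$ with $0\leq\chi\leq1$. The Hamiltonian $H$ on $\Hilbert=L^2(\mu_\Sigma)$ is the closure of
\begin{gather}\label{ham}
 H_0+\int_\Sigma\chi(x)\,\wick{P(x,\phi(x))}\,dx .
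\end{gather}
For open $\openset\subset\rz\times\Sigma$ let $\R(\openset)$ be the von Neumann algebra generated by the unitaries
\begin{gather*}
 e^{itH}e^{i\phi(f)}e^{-itH},\qquad f\in C_0^\infty(\Sigma,\rz),\quad\{t\}\times\mathrm{supp}f\subset\openset .
\end{gather*}
A partition of unity shows that $\R(\bigcup_i\openset_i)=\bigvee_i\R(\openset_i)$.

\begin{rem}\label{mom}\rm
Including the canonical momenta $\pi(f)$ would not enlarge these algebras. Up to a phase, $e^{i\phi(f)/t}e^{itH}e^{-i\phi(f)/t}e^{-itH}$ equals $e^{i(tH-\pi(f))}e^{-itH}$. This tends strongly to $e^{-i\pi(f)}$ as $t\to0$, since the generators converge on $C^\infty(H_0)$.
\end{rem}

For the Euclidean field and a Borel set $\Lambda\subset\rz\times\Sigma$ we write
\begin{gather*}
 V_\Lambda=\int_\Lambda\chi(x)\,\wick{P(x,\phi(z))}\,dz,\qquad
 q_\Lambda=\frac12\int_\Lambda\wick{\phi(z)^2}\,dz,\qquad V'_\Lambda=V_\Lambda+q_\Lambda
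\end{gather*}
whenever the integrand has bounded support.

\section{A three circles theorem}\label{sec3}

Let $\Phi$ be a conformal embedding of a neighbourhood of the closed unit disc into $\rz\times\Sigma$, and put
\begin{gather*}
 D_s=\Phi(\{|w|<e^{-s}\}),\qquad D=D_0 .
\end{gather*}
Thus the discs shrink as $s$ increases. In this section we assume that
\begin{gather}\label{small}
 \chi=1\ \textrm{on}\ D,\qquad\sup_{\Lambda\subset D}\|e^{q_\Lambda}\|_{L^8(\mu)}<\infty .
\end{gather}
The second condition holds if $\|1_D(1-\Delta)^{-1}1_D\|\leq1/16$, and hence whenever the diameter of $D$ is small enough.

\subsection{The radial process}

Let $\mu'=Z^{-1}e^{q_D}\mu$, where $Z=\E e^{q_D}$, and let $\E'$ be its expectation. This is the Gaussian measure with covariance $(-\Delta+1_{D^c})^{-1}$. Given the field outside $D$, the field inside is the harmonic extension of the boundary values plus an independent massless Dirichlet field, and both are conformally invariant. We expand
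\begin{gather*}
 X_s(\theta)=\phi(\Phi(e^{-s+i\theta}))=\sum_{k\in\zz}X_{s,k}\,e_k(\theta)
\end{gather*}
in a real orthonormal Fourier basis, with $e_k$ of frequency $|k|$. Under $\mu'$, and with respect to the filtration generated by the field outside $D_s$, we then have
\begin{gather}\label{sde}
 dX_{s,k}=-|k|X_{s,k}\,ds+d\beta_k(s)
\end{gather}
with independent Brownian motions $\beta_k$. We use the coordinates $c=X_{s,0}$ and $y_k=\sqrt{2|k|}X_{s,k}$, $k\neq0$. The Markov process $X_s$ is symmetric with respect to the infinite measure $\nu=dc\otimes\gamma$, where the $y_k$ are independent standard Gaussians under $\gamma$. Its semigroup on $L^2(\nu)$ is $e^{-s\LL}$ with
\begin{gather*}
 \LL=-\tfrac12\partial_c^2+\sum_{k\neq0}|k|\,\nn_k,\qquad\nn_k=-\partial_{y_k}^2+y_k\partial_{y_k}.
\end{gather*}
In this section $\|\cdot\|$ is the norm of $L^2(\nu)$.

The stationary covariance of the nonzero modes is
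\begin{gather*}
 -\tfrac1{2\pi}\log|w-w'|+\tfrac1{2\pi}\log\max(|w|,|w'|),\qquad w=e^{-s+i\theta}.
\end{gather*}
Its difference from the covariance of $\mu$ is continuous, and on the diagonal it equals $\frac1{2\pi}\log|w\Phi'(w)|$ up to a constant. A change of Wick ordering therefore gives, for $0<s<s'$,
\begin{gather}\label{vs}
 V'_{D_s\setminus D_{s'}}=\int_s^{s'}v_\sigma(X_\sigma)\,d\sigma,\qquad
 v_s(X)=\int_0^{2\pi}\wick{Q(s,\theta,X(\theta))}\,d\theta .
\end{gather}
Here the ordering refers to $\gamma$, and $Q$ is a polynomial of degree $n$ with smooth coefficients. Its leading coefficient is
\begin{gather}\label{lead}
 a(s,\theta)=a_n\big(x(\Phi(w))\big)\,|w\Phi'(w)|^2>0 .
\end{gather}
Division by the ground state of the harmonic oscillator in $c$ identifies $L^2(\nu)$ with $L^2(\nu_1)$, and $\LL+\frac12c^2-\frac12$ with the free Hamiltonian there. Lemma \ref{nelson} allows us to subtract $\frac12c^2$ from the interaction. So lemma \ref{hyper} applies to the operators $\LL+v_s$. They are essentially selfadjoint on a common core, and their closures $\LL_s$ are given by the Feynman-Kac formula for the process (\ref{sde}).

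\begin{lem}\label{apriori}
Let $s>0$.
\begin{enumerate}
\item There are $p<\infty$ and $C$ such that for each $Y\in L^p(\mu)$ the complex measure $F\mapsto\E'[YF(X_s)]$ has a density in $L^1(\nu)\cap L^2(\nu)$, whose $L^2$-norm is at most $C\|Y\|_{L^p(\mu)}$.
\item If $A$ is a bounded function of the field in $D_s$, then the function $F_A$ defined by $F_A(X_s)=\E'[A\,e^{-V'_{D_s}}\,|\,X_s]$ belongs to $L^2(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
A function on $D$ with boundary values $\sum u_ke_k$ has Dirichlet integral at least $\sum|k|u_k^2$. By duality, $\sum_{k\neq0}f_kX_{0,k}$ has variance at most $\sum f_k^2/|k|$ under $\mu'$. Hence the covariance matrix $S_0$ of the $y_k$ at $s=0$ satisfies $0\leq S_0\leq2$. By (\ref{sde}) their covariance at $s$ is
\begin{gather*}
 S_s=1+e^{-s|k|}(S_0-1)e^{-s|k|}.
\end{gather*}
So $S_s-1$ is of trace class and has norm at most $e^{-2s}<1$. The law of the $y_k$ therefore has a positive density which lies in $L^r(\gamma)$ for some $r>2$. Given the $y_k$, the variable $c$ is Gaussian with variance at least $s$, and so has a uniformly bounded density. Thus $X_s$ has law $\rho\,\nu$ with $0<\rho\in L^r(\nu)$.

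The density in the first statement is $\psi=\rho\,\E'[Y|X_s]$. If $2/p_1+1/(r-1)=1$, then
\begin{gather*}
 \|\psi\|^2=\E'\big[\rho(X_s)\,|\E'[Y|X_s]|^2\big]\leq\Big(\int\rho^rd\nu\Big)^{\frac1{r-1}}\|Y\|^2_{L^{p_1}(\mu')} .
\end{gather*}
By (\ref{small}) we may take $p=2p_1$.

For the second statement let $\bar c=\int_s^{s+1}X_{\sigma,0}\,d\sigma$. This is the field smeared with a bounded function on $D_s$. Given $X_s$, it is Gaussian with mean $c$ and variance $1/3$, so $\E'[e^{-3\bar c^2}|X_s]\leq e^{-c^2}$. The Cauchy-Schwarz inequality gives
\begin{gather*}
 |F_A|^2\leq Ce^{-c^2}\,\E'[e^{-2V'_{D_s}+3\bar c^2}\,|\,X_s].
\end{gather*}
The last factor is in every $L^p(\rho\nu)$ by lemma \ref{nelson}. The Gaussian measures $\nu_1=\pi^{-1/2}e^{-c^2}\nu$ and $\rho\nu$ are equivalent. By the Feldman-H\'ajek theorem the density of the first with respect to the second is then in $L^{1+\epsilon}(\rho\nu)$ for some $\epsilon>0$. H\"older's inequality completes the proof.
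\end{proof}

By a \emph{boundary condition} we mean a complex valued function $G\in L^p(\mu)$ of the field outside $D$, where $p$ is sufficiently large. It determines amplitudes $\psi_s\in L^1(\nu)\cap L^2(\nu)$ by
\begin{gather}\label{psi}
 \int\psi_sF\,d\nu=\E\big[G\,e^{q_{D_s}-V_{D\setminus D_s}}F(X_s)\big]
 =Z\,\E'\big[G\,e^{-V'_{D\setminus D_s}}F(X_s)\big].
\end{gather}
Lemmas \ref{nelson} and \ref{apriori} show that $\|\psi_s\|\leq C\|G\|_{L^p(\mu)}$, with $p$ and $C$ depending on $s$. By the Markov property,
\begin{gather}\label{pair}
 \E[G\,e^{-V_D}A]=\int\psi_sF_A\,d\nu
\end{gather}
for every bounded function $A$ of the field in $D_s$.

\subsection{Two estimates}

\begin{lem}\label{forms}
Let $0<s_0<s_2$ and assume that $\partial_sa<0$ for $s\in[s_0,s_2]$ and all $\theta$. For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$ such that the operators $\tilde\LL_s=\LL_s+C_\epsilon$ satisfy
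\begin{gather*}
 \LL\leq2\tilde\LL_s,\qquad\sum_{0<|k|\leq1/\epsilon}y_k^2\leq2\epsilon\,\tilde\LL_s,\qquad
 \tilde\LL_{s'}\leq\big(1+2\epsilon(s'-s)\big)\tilde\LL_s
\end{gather*}
as quadratic forms, for $s_0\leq s\leq s'\leq s_2$.
\end{lem}

\begin{proof}
For $s<s'$ the polynomials $(Q(s,\cdot)-Q(s',\cdot))/(s'-s)$ have uniformly bounded coefficients, and by assumption their leading coefficients have a positive lower bound. By lemmas \ref{nelson} and \ref{hyper} the three operators
\begin{gather*}
 \LL+2v_s,\qquad\LL+v_s-\frac1{2\epsilon}\sum_{0<|k|\leq1/\epsilon}y_k^2,\qquad
 \LL+\frac{v_s-v_{s'}}{\epsilon(s'-s)}
\end{gather*}
have a common lower bound $-C_\epsilon\leq0$ independent of $s$ and $s'$. The first bound says that $\LL+C_\epsilon\leq2\tilde\LL_s$, and the second is the second claim. The third gives $v_{s'}-v_s\leq\epsilon(s'-s)(\LL+C_\epsilon)\leq2\epsilon(s'-s)\tilde\LL_s$. The inequalities extend from the common core to the form domain of $\LL_s$.
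\end{proof}

In the application we will control only the Fourier transforms
\begin{gather*}
 \hat\psi(f)=\int\psi(X)\,e^{iX(f)}\,d\nu(X),\qquad f=\sum_kf_ke_k\ \textrm{real},
\end{gather*}
of the amplitudes, and only for very regular $f$. The next lemma shows that little is lost in this way. For $\epsilon\in(0,1)$ put $\alpha_k=1/\epsilon$ if $|k|\leq1/\epsilon$, and $\alpha_k=e^{-\epsilon|k|}$ otherwise. Let $\kappa_\epsilon$ be the law of $f$ when the $f_k$ are independent centred Gaussians, of variance $\alpha_0$ for $k=0$ and $2|k|\alpha_k$ for $k\neq0$. Define
\begin{gather*}
 [\psi]_\epsilon^2=\int|\hat\psi(f)|^2\,d\kappa_\epsilon(f).
\end{gather*}

\begin{lem}\label{fourier}
For $\psi\in L^1(\nu)\cap L^2(\nu)$ one has $[\psi]_\epsilon\leq C\|\psi\|$. If moreover $\psi$ is a unit vector in the form domain of $\LL$, then
\begin{gather}\label{coer}
 -\log[\psi]_\epsilon^2\leq\Big\langle\psi,\Big(15\epsilon\,\LL+\frac12\sum_{0<|k|\leq1/\epsilon}y_k^2\Big)\psi\Big\rangle+C,
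\end{gather}
where $C$ depends only on $\epsilon$.
\end{lem}

\begin{proof}
Integration over $f$ gives $[\psi]^2_\epsilon=\langle\psi,K\psi\rangle$, where $K$ has the kernel
\begin{gather*}
 e^{-(c-c')^2/2\epsilon}\prod_{k\neq0}e^{-\alpha_k(y_k-y'_k)^2/2}
\end{gather*}
with respect to $\nu$. In particular $K$ is bounded. The factor acting on $c$ is the operator $\sqrt{2\pi\epsilon}\,e^{\epsilon\partial_c^2/2}$.

Let $K_\alpha$ be the operator with kernel $e^{-\alpha(y-y')^2/2}$ with respect to the standard Gaussian measure on $\rz$. Transferred to $L^2(dy)$ it has the kernel $(2\pi)^{-1/2}\exp(-(\frac14+\frac\alpha2)(y^2+y'^2)+\alpha yy')$, while $\nn+\frac12$ becomes $-\partial_y^2+y^2/4$. Define $\omega,t>0$ by $\omega^2=\alpha+\frac14$ and $\sinh t=\omega/\alpha$. Mehler's formula gives
\begin{gather*}
 K_\alpha=\alpha^{-1/2}\exp\Big(-\frac t{2\omega}\big(\nn+\tfrac12+\alpha y^2\big)\Big).
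\end{gather*}
Since $2\omega\geq1$ and $\alpha e^t=(\omega+\frac12)^2$, we obtain
\begin{gather*}
 -\log K_\alpha\leq\frac t{2\omega}(\nn+\alpha y^2)+\log(\omega+\tfrac12).
\end{gather*}
For $\alpha=1/\epsilon$ we use $t\leq\omega/\alpha$ and bound the right hand side by $\frac\epsilon2\nn+\frac12y^2+C$. For $\alpha=\alpha_k$ with $|k|>1/\epsilon$ we use $t\leq\log(3/\alpha_k)\leq3\epsilon|k|$ and $y^2\leq4\nn+2$, and bound it by $15\epsilon|k|\nn+(6\epsilon|k|+1)\alpha_k$. The constants are summable over $k$.

If $\psi$ depends on finitely many variables, (\ref{coer}) now follows from Jensen's inequality $\langle\psi,e^{-A}\psi\rangle\geq e^{-\langle\psi,A\psi\rangle}$. Each remaining variable only contributes a factor $(1+2\alpha_k)^{-1/2}\geq e^{-\alpha_k}$ to $\langle\psi,K\psi\rangle$. Such $\psi$ are dense in the form domain of $\LL$, and the general case follows by continuity.
\end{proof}

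\subsection{The inequality}

\begin{theorem}\label{three}
Let $0<s_0<s_1<s_*<s_2$ and $\vartheta=(s_*-s_1)/(s_2-s_1)$. Assume that $\partial_sa<0$ for $s\in[s_0,s_2]$ and all $\theta$. Then there is a $p<\infty$ with the following property. For arbitrarily small $\eta>0$ there are $\epsilon$ and $C$ such that every boundary condition $G\in L^p(\mu)$ satisfies
\begin{gather}\label{3c}
 \|\psi_{s_*}\|\leq C\,\|G\|_{L^p(\mu)}^{\eta}\,\Big([\psi_{s_1}]_\epsilon^{1-\vartheta}\,[\psi_{s_2}]_\epsilon^{\vartheta}\Big)^{1-\eta}.
\end{gather}
\end{theorem}

\begin{proof}
It suffices to prove (\ref{3c}) with $\|\psi_{s_0}\|$ in place of $\|G\|_{L^p(\mu)}$. Take a partition $s_0=\sigma_0<\dots<\sigma_J=s_2$, and replace $v_\sigma$ in (\ref{vs}) by $v_{\sigma_j}$ for $\sigma\in(\sigma_j,\sigma_{j+1}]$. As the mesh tends to zero, the modified interactions converge to the original one in every $L^p(\mu)$. They obey lemma \ref{nelson} uniformly, so their exponentials converge in every $L^p(\mu)$ as well. By lemma \ref{apriori} the modified amplitudes at $s_1,s_*,s_2$ converge in $L^2(\nu)$, provided $p$ is large. It is therefore enough to treat the modified amplitudes, with constants independent of the partition. We call them $\psi_s$ again. By the Feynman-Kac formula,
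\begin{gather*}
 \psi_s=e^{-(s-\sigma_j)\LL_{\sigma_j}}\psi_{\sigma_j},\qquad s\in(\sigma_j,\sigma_{j+1}].
\end{gather*}
We may assume $\psi_{s_0}\neq0$, and then no $\psi_s$ vanishes. Fix $\epsilon\in(0,1)$ and put
\begin{gather*}
 \ell(s)=\log\|\psi_s\|-C_\epsilon s,\qquad
 R(s)=\frac{\langle\psi_s,\tilde\LL_{\sigma_j}\psi_s\rangle}{\|\psi_s\|^2}\geq0,\quad s\in(\sigma_j,\sigma_{j+1}].
\end{gather*}
Then $\ell'=-R$. On each interval of the partition $R$ is nonincreasing, by the Cauchy-Schwarz inequality. At $\sigma_{j+1}$ it grows at most by the factor $1+2\epsilon(\sigma_{j+1}-\sigma_j)$, by lemma \ref{forms}. Hence
\begin{gather}\label{mono}
 R(s')\leq e^{2\epsilon s_2}R(s),\qquad s_0<s\leq s'\leq s_2 .
\end{gather}
Let $I=\ell(s_0)-\ell(s_*)=\int_{s_0}^{s_*}R\,ds$. In the following, $C_1,C_2,C_3$ depend only on $s_0,s_1,s_*,s_2$. Averaging (\ref{mono}) over $s\in(s_0,s_1)$ shows that $R\leq C_1I$ on $[s_1,s_2]$. Let $R_1$ and $R_2$ be the averages of $R$ over $[s_1,s_*]$ and $[s_*,s_2]$. Using (\ref{mono}) once more, we get
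\begin{gather*}
 (1-\vartheta)\ell(s_1)+\vartheta\ell(s_2)-\ell(s_*)=\vartheta(1-\vartheta)(s_2-s_1)(R_1-R_2)\geq-C_2\epsilon I .
\end{gather*}
Lemmas \ref{forms} and \ref{fourier} give
\begin{gather*}
 \ell(s_i)\leq\log[\psi_{s_i}]_\epsilon+16\epsilon R(s_i)+C,\qquad i=1,2 .
\end{gather*}
Together these inequalities yield
\begin{gather*}
 \ell(s_*)\leq(1-\vartheta)\log[\psi_{s_1}]_\epsilon+\vartheta\log[\psi_{s_2}]_\epsilon+C_3\epsilon\big(\ell(s_0)-\ell(s_*)\big)+C .
\end{gather*}
This is the claim with $\eta=C_3\epsilon/(1+C_3\epsilon)$, which tends to zero with $\epsilon$.
\end{proof}

\section{The Reeh-Schlieder property for interacting fields}

\subsection{Interacting fields on stationary spacetimes}

Let $(M,g,h_t)$ be a two-dimensional stationary spacetime. By this we mean a smooth Lorentzian manifold with a one-parameter group $h_t$ of isometries whose generator $\xi$ is timelike.

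\begin{lem}
Near each point there are coordinates $(t,x)$ in which $\xi=\partial_t$ and $g=N(x)^2(dt^2-dx^2)$, with $N$ smooth and positive.
\end{lem}

\begin{proof}
For the metric $g/g(\xi,\xi)$ the field $\xi$ is a Killing field of constant length. In two dimensions such a field is parallel, so this metric is flat. Take inertial coordinates with $\xi=\partial_t$.
\end{proof}

We call such charts \emph{adapted}. Consider a scalar field on $M$ with a polynomial potential of degree $n$ which is bounded below, possibly including mass and curvature terms. In an adapted chart the kinetic term of its action is the Minkowskian one, and the potential is multiplied by $N^2$. Covariant normal ordering and Fock space normal ordering differ by a smooth function of $x$, which affects only the lower coefficients. In the chart the field is thus described by the Hamiltonian (\ref{ham}), where $a_n$ is a positive multiple of $N^2$ and $\chi=1$ in the region of interest. This leads to the following definition of the theory in a locally normal representation.

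\begin{definition}\label{net}
A $P(\phi)_2$ net on $M$ assigns to each open set $\openset\subset M$ a von Neumann algebra $\feld(\openset)$ on a fixed Hilbert space, subject to two conditions.
\begin{enumerate}
\item Additivity: $\feld(\bigcup_i\openset_i)=\bigvee_i\feld(\openset_i)$.
\item Local normality: each point has an adapted chart $\mathcal U$, regarded as a subset of $\rz\times\Sigma$, with the following property. For some model as in section \ref{model} with $\chi=1$ on $\mathcal U$, there is a normal representation of $\R(\mathcal U)$ which maps $\R(\openset)$ onto $\feld(\openset)$ for all open $\openset\subset\mathcal U$.
\end{enumerate}
\end{definition}

\subsection{A continuation theorem and a tube theorem}

We first work in the model of section \ref{model}.

\begin{theorem}\label{cont}
Assume that $\chi=1$ near $x=0$. Let $m>1$, let $\delta_0>0$ be small, and consider the triangle
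\begin{gather*}
 \mathcal T=\{(t,x);\ -\delta_0<x<0,\ |t|<m|x|\}.
\end{gather*}
Then $\R(\mathcal Q)\subset\R(\mathcal T)$ for some neighbourhood $\mathcal Q$ of the origin. The same holds for the image of $\mathcal T$ under $x\mapsto-x$.
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $\mathcal T$.

\emph{Step 1: the discs.} Fix $m'\in(1,m)$ and put $\varrho=\frac2\pi\arctan m'$, so that $\frac12<\varrho<1$. Let $L\geq20$ be large and $r>0$ be small, and put $u=L^{-1/\varrho}$. In the complex coordinate $\zeta=r-x+i\tau$ we define
\begin{gather*}
 \Phi(w)=rL\Big(\frac{1+e^{-u}w}{1-e^{-u}w}\Big)^{\varrho},\qquad
 s_0=\frac u4,\quad s_1=\frac u2,\quad s_*=u,\quad s_2=4 .
\end{gather*}
Then $\vartheta\geq u/8$, and $D$ lies in the sector $|\tau|<m'(r-x)$. The origin $\zeta=r$ corresponds to $|w|=e^u(1-u)/(1+u)<e^{-u}$, so it belongs to $D_{s_*}$. Put
\begin{gather*}
 d(x)=\max(-mx-r,0),\qquad\Gamma_s=\frac12\sup_{(\tau,x)\in D_s}\big(\tau^2-d(x)^2\big).
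\end{gather*}
Since $m'<m$, the function $m'^2(r-x)^2-d(x)^2$ is bounded above for $x\leq r$. Hence $\Gamma_{s_1}\leq C_0r^2$, where $C_0\geq 0$ depends only on $m$ and $m'$. On $D_{s_2}$ we have $|\zeta-rL|\leq rL/10$. There $|\tau|\leq rL/10$ and $d(x)\geq4rL/5$, so $\Gamma_{s_2}\leq-r^2L^2/4$. As $1/\varrho<2$, we can fix $L$, independently of $r$, such that
\begin{gather}\label{neg}
 \Gamma:=(1-\vartheta)\Gamma_{s_1}+\vartheta\Gamma_{s_2}\leq r^2\big(C_0-L^{2-1/\varrho}/32\big)<0 .
\end{gather}
With $\tilde w=e^{-u}w$ one computes
\begin{gather*}
 1+\frac{w\Phi''(w)}{\Phi'(w)}=\frac{1-\varrho}2\,\frac{1-\tilde w}{1+\tilde w}+\frac{1+\varrho}2\,\frac{1+\tilde w}{1-\tilde w}.
\end{gather*}
This is independent of $r$ and has positive real part on the closed unit disc. In particular the $D_s$ are convex. By (\ref{lead}),
\begin{gather*}
 \partial_s\log a=-2\,\mathrm{Re}\big(1+w\Phi''/\Phi'\big)+O(r).
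\end{gather*}
We now fix $r$ so small that $\partial_sa<0$ on $[s_0,s_2]$, that (\ref{small}) holds, and that $\overline D\subset\{|\tau|<1,\ |x|<\delta_0\}$. Then theorem \ref{three} applies; let $p$ be its exponent. Finally we choose $r_1\in(0,r)$ with $\{0\}\times(-r_1,r_1)\subset D_{s_*}$ and put $\mathcal Q=(-r_1,r_1)^2$.

\emph{Step 2: the boundary condition.} Let $b\in\R(\mathcal T)'$ with $\|b\|\leq1$, and put $b(t)=e^{-itH}be^{itH}$. Let $|t_0|<r_1$, and let $A=e^{i\phi(f_*)}$ with real $f_*\in C_0^\infty((-r_1,r_1))$. We have to show that $[b(t_0),A]=0$. For $\lambda\geq1$ define
\begin{gather}\label{B}
 B(\tau)=\sqrt{\frac\lambda{2\pi}}\int_\rz e^{-\lambda(t-t_0+i\tau)^2/2}\,b(t)\,dt .
\end{gather}
Then $\|B(\tau)\|\leq e^{\lambda\tau^2/2}$, and $B(0)\to b(t_0)$ strongly as $\lambda\to\infty$. Analytic continuation from real times gives
\begin{gather}\label{inter}
 B(\tau')\,e^{-(\tau'-\tau)H}=e^{-(\tau'-\tau)H}B(\tau),\qquad\tau\leq\tau'.
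\end{gather}
Choose $T$ such that $e^{-TH}$ maps $L^2$ into $L^{4p}\cap L^{16}$. Let $u_\pm=e^{-TH}u^0_\pm$ with arbitrary $u^0_\pm\in\Hilbert$. With $S=[-1,1]\times\Sigma$ we define the boundary condition
\begin{gather*}
 G=e^{-V_{S\setminus D}}\Big(\overline{(B(1)^*u_+)(\phi_1)}\;u_-(\phi_{-1})-\overline{u_+(\phi_1)}\;(B(-1)u_-)(\phi_{-1})\Big).
\end{gather*}
From now on all constants are independent of $\lambda$. By (\ref{inter}),
\begin{gather*}
 B(1)^*u_+=e^{-TH}B(1+T)^*u^0_+,\qquad B(-1)u_-=e^{-TH}B(-1-T)u^0_- .
\end{gather*}
Hence lemma \ref{nelson} gives
\begin{gather}\label{Gp}
 \|G\|_{L^p(\mu)}\leq Ce^{\lambda(1+T)^2/2}.
\end{gather}
We regard $A$ as a function of $\phi_0$, and thus of the field in $D_{s_*}$. The Feynman-Kac formula, (\ref{inter}) and (\ref{pair}) show that
\begin{gather}\label{comm}
 \big\langle e^{-H}u_+,[B(0),A]\,e^{-H}u_-\big\rangle=\E[G\,e^{-V_D}A]=\int\psi_{s_*}F_A\,d\nu .
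\end{gather}

\emph{Step 3: the amplitudes at $s_1$ and $s_2$.} We claim that for $s\in\{s_1,s_2\}$ and each $\epsilon\in(0,1)$ there is a constant $C$ with
\begin{gather}\label{key}
 [\psi_s]_\epsilon\leq Ce^{\lambda\Gamma_s}.
\end{gather}
Let $\delta>0$, and let $f$ be real with $|f|_\delta^2:=\sum_ke^{4\delta|k|}f_k^2<\infty$. Define a source $j$ by
\begin{gather*}
 \phi(j)=\frac1\delta\int_s^{s+\delta}\sum_ke^{(\sigma-s)|k|}f_kX_{\sigma,k}\,d\sigma .
\end{gather*}
Then $j$ is a real function on $D_s\setminus D_{s+\delta}$, and $\sup|j|\leq C|f|_\delta$ with $C$ depending on $\delta$. By (\ref{sde}), $\phi(j)-X_s(f)$ is under $\mu'$ a centred Gaussian of variance at most $\delta|f|_\delta^2$, independent of the field outside $D_s$. It follows from (\ref{psi}) that
\begin{gather}\label{J}
 |\hat\psi_s(f)|\leq e^{\delta|f|_\delta^2/2}\,|\mathcal J|,\qquad
 \mathcal J=\E\big[G\,e^{q_{D_s}-V_{D\setminus D_s}+i\phi(j)}\big].
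\end{gather}

We estimate $\mathcal J$ by slicing in $\tau$. Let $I_\tau=\{x;\ (\tau,x)\in D_s\}$, and let $W(\tau)$ be the operator on $\Hilbert$ of multiplication by
\begin{gather*}
 -\int_{I_\tau}\Big(\wick{P(x,\phi(x))}+\tfrac12\wick{\phi(x)^2}+ij(\tau,x)\phi(x)\Big)dx .
\end{gather*}
This function has $L^4$-norm at most $C(1+|f|_\delta)$. For $\tau\leq\tau'$ define
\begin{gather*}
 \big(U(\tau',\tau)v\big)(\phi_{\tau'})=\E\Big[v(\phi_\tau)\exp\Big(-V_{[\tau,\tau']\times\Sigma}-\int_\tau^{\tau'}W(\sigma)(\phi_\sigma)\,d\sigma\Big)\,\Big|\,\phi_{\tau'}\Big].
\end{gather*}
Put $\Psi_-(\tau)=U(\tau,-1)u_-$ and $\Psi_+(\tau)=U(1,\tau)^*u_+$, where the adjoint is given by the same formula with time reversed and the weight conjugated. The modulus of the weight has the form $e^{-V_\Lambda}e^{q_{\Lambda'}}$ with $\Lambda\subset S$ and $\Lambda'\subset D$. By lemma \ref{nelson}, (\ref{small}) and H\"older's inequality, $\Psi_\pm(\tau)$ is therefore bounded in $L^4$, uniformly in $\tau$ and $f$. It does not depend on $\lambda$. By the definition of $G$,
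\begin{gather*}
 \mathcal J=\varphi(1)-\varphi(-1),\qquad\varphi(\tau)=\langle\Psi_+(\tau),B(\tau)\Psi_-(\tau)\rangle .
\end{gather*}
The fundamental theorem of calculus, applied to $\exp(-\int W)$ under the expectation, gives the Duhamel formulas
\begin{align*}
 \Psi_-(\tau)&=e^{-(\tau+1)H}u_--\int_{-1}^\tau e^{-(\tau-\sigma)H}W(\sigma)\Psi_-(\sigma)\,d\sigma,\\
 \Psi_+(\tau)&=e^{-(1-\tau)H}u_+-\int_\tau^1e^{-(\sigma-\tau)H}\overline{W(\sigma)}\Psi_+(\sigma)\,d\sigma .
\end{align*}
Apply to $\Psi_\pm$ a spectral projection of $H$ for a bounded interval, differentiate $\varphi$, and then remove the projection by dominated convergence. The terms containing $H$ cancel because of (\ref{inter}), and we obtain
\begin{gather}\label{duh}
 \mathcal J=\int_{-1}^1\Big(\langle\overline W\Psi_+,B\Psi_-\rangle-\langle\Psi_+,BW\Psi_-\rangle\Big)(\tau)\,d\tau .
\end{gather}

Fix $\tau$ with $I_\tau\neq\emptyset$ and let $d_\tau=\inf_{I_\tau}d$. If $|t-t_0|<d_\tau$, then $\{t\}\times\overline{I_\tau}\subset\mathcal T$. So $b(t)$ commutes with all bounded functions of the time zero field in a neighbourhood of $\overline{I_\tau}$, and hence with $W(\tau)$. These values of $t$ in (\ref{B}) do not contribute to (\ref{duh}). The remaining part of $B(\tau)$ has norm at most $e^{\lambda(\tau^2-d_\tau^2)/2}\leq e^{\lambda\Gamma_s}$. With (\ref{J}) this gives
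\begin{gather*}
 |\hat\psi_s(f)|\leq C(1+|f|_\delta)\,e^{\delta|f|_\delta^2/2}\,e^{\lambda\Gamma_s}.
\end{gather*}
Under $\kappa_\epsilon$ the variance of $f_k$ is $2|k|e^{-\epsilon|k|}$ for large $|k|$. If $\delta$ is small enough, depending on $\epsilon$, the right hand side is therefore square integrable in $f$. This proves (\ref{key}).

\emph{Step 4: conclusion.} Theorem \ref{three}, (\ref{Gp}) and (\ref{key}) give
\begin{gather*}
 \|\psi_{s_*}\|\leq C\exp\Big(\lambda\big(\eta(1+T)^2/2+(1-\eta)\Gamma\big)\Big).
\end{gather*}
The numbers $T$ and $\Gamma$ do not depend on $\eta$. By (\ref{neg}) we can choose $\eta$ so small that the right hand side tends to zero as $\lambda\to\infty$. Since $F_A\in L^2(\nu)$ by lemma \ref{apriori}, equation (\ref{comm}) yields
\begin{gather*}
 \big\langle e^{-(1+T)H}u^0_+,[b(t_0),A]\,e^{-(1+T)H}u^0_-\big\rangle=0 .
\end{gather*}
The range of $e^{-(1+T)H}$ is dense, so $[b(t_0),A]=0$. Hence $\R(\mathcal T)'\subset\R(\mathcal Q)'$.
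\end{proof}

Following \cite{SW2}, the \emph{timelike envelope} $E(\openset)$ of an open set $\openset\subset M$ is the union of all timelike curve segments which arise from one in $\openset$ by a smooth deformation through timelike curves with fixed endpoints. It contains $\openset$. It is open, since a timelike curve can be bent so as to pass through any point close to one of its interior points.

\begin{theorem}\label{tube}
Let $\feld$ be a $P(\phi)_2$ net on a two-dimensional stationary spacetime $M$. Then
\begin{gather*}
 \feld(E(\openset))=\feld(\openset)
\end{gather*}
for every open set $\openset\subset M$.
\end{theorem}

\begin{proof}
Let $\hat\openset$ be the union of all open sets whose algebra is contained in $\feld(\openset)$. By additivity $\feld(\hat\openset)=\feld(\openset)$. Theorem \ref{cont} and local normality give the following rule.
\begin{itemize}
\item[$(*)$] If, in an adapted chart, $\hat\openset$ contains a translate of a triangle as in theorem \ref{cont}, then it contains the apex, that is, the corresponding translate of the origin.
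\end{itemize}
Let $\gamma_\sigma$, $\sigma\in[0,1]$, be a smooth family of timelike segments with fixed endpoints and $\gamma_0\subset\openset$. We must show that all $\gamma_\sigma$ lie in $\hat\openset$. Otherwise there is a smallest $\sigma_*>0$ such that $\gamma_{\sigma_*}$ contains a point $z\notin\hat\openset$. This point is not an endpoint.

Take an adapted chart centred at $z$. For $\sigma\in[\sigma_1,\sigma_*]$, with $\sigma_1<\sigma_*$ close to $\sigma_*$, the curves contain graphs $x=x_\sigma(t)$ over a fixed interval around $t=0$. These depend continuously on $\sigma$, and they satisfy $|\dot x_\sigma|\leq v$ for some $v\in(0,1)$ and $x_{\sigma_*}(0)=0$. Since $z\notin\gamma_{\sigma_1}$, we may assume that $x_{\sigma_1}(0)<0$. Choose $m\in(1,1/v)$. If $\delta_0$ is small, every point $(t,x)\in\mathcal T$ satisfies $x_{\sigma_1}(t)<x<x_{\sigma_*}(t)$. By the intermediate value theorem it lies on some $\gamma_\sigma$ with $\sigma<\sigma_*$. Thus $\mathcal T\subset\hat\openset$, and $(*)$ gives $z\in\hat\openset$, a contradiction.
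\end{proof}

\subsection{The Reeh-Schlieder property for ground- and KMS-states}

\begin{definition}
Let $\feld$ be a $P(\phi)_2$ net on $M$ and let $\Omega$ be a unit vector which is cyclic for $\feld(M)$. Assume that there is a selfadjoint operator $\hat H$ with
\begin{gather*}
 \hat H\Omega=0,\qquad e^{it\hat H}\feld(\openset)e^{-it\hat H}=\feld(h_t\openset).
\end{gather*}
We say that $\Omega$ defines a ground-state if $\hat H\geq0$. We say that it defines a KMS-state if $\langle\Omega,\cdot\,\Omega\rangle$ satisfies the KMS condition on $\feld(M)$ for this group of automorphisms, at some inverse temperature $\beta>0$.
\end{definition}

These are the GNS-vectors of the locally normal ground- and KMS-states of the theory. We come to the main theorem.

\begin{theorem}\label{mainth}
Let $(M,g,h_t)$ be a connected smooth two-dimensional stationary spacetime and $\feld$ a $P(\phi)_2$ net on $M$. If $\Omega$ defines a ground- or KMS-state, then $\Omega$ is cyclic for $\feld(\openset)$ for every nonvoid open set $\openset\subset M$.
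\end{theorem}

As in \cite{Str1}, this follows from the completeness of infinite tubes.

\begin{lem}\label{inftube}
Under the assumptions of theorem \ref{mainth}, $\bigvee_{t\in\rz}\feld(h_t\openset)=\feld(M)$.
\end{lem}

\begin{proof}
Let $\hat\openset$ be the largest open set with the same algebra as $h_\rz\openset$. It is nonvoid, invariant under $h_t$, and obeys the rule $(*)$. Its intersection with a rectangular adapted chart $I\times J$ has the form $I\times J_0$ with $J_0$ open. If $J_0$ were neither empty nor equal to $J$, one of its components would have an endpoint in $J$. By $(*)$ this endpoint would belong to $J_0$, which is absurd. So $\hat\openset$ is closed as well as open, and equals $M$.
\end{proof}

\begin{proof}[Proof of theorem \ref{mainth}]
Let $\mathcal B$ be the union of the algebras $\feld(\openset_1)$, where $\openset_1$ runs through the open sets with compact closure in $\openset$. By additivity $\mathcal B$ is a strongly dense $*$-subalgebra of $\feld(\openset)$. Put $\mathcal E=\overline{\mathcal B\Omega}=\overline{\feld(\openset)\Omega}$.

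Let $\Psi\perp\mathcal E$ and $A\in\mathcal B$. The function $t\mapsto\langle\Psi,e^{it\hat H}A\Omega\rangle$ vanishes near $t=0$. The vector $A\Omega$ is in the domain of $e^{-\beta\hat H/2}$, where $\beta>0$ is arbitrary for a ground-state. So the function is the continuous boundary value of a function holomorphic in a strip, and it vanishes identically. Thus $\mathcal E$ is invariant under $e^{it\hat H}$. It is also invariant under $\feld(\openset)$, hence under each $\feld(h_t\openset)$, and by lemma \ref{inftube} under $\feld(M)$. Since it contains $\Omega$, it is the whole Hilbert space.
\end{proof}

\section{Examples}

In this section $M=\rz\times\Sigma$ and $g=N(x)^2(dt^2-dx^2)$, where $N$ is an arbitrary smooth positive function. The polynomial $P$ is arbitrary as in section \ref{model}, so that it may contain static external sources and potentials in addition to the effect of the metric.\vspace{0.3cm}

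\noindent{\bf The static cylinder.} Let $\Sigma$ be a circle and take $\chi=1$. Then $\R$ itself is a $P(\phi)_2$ net. Lemma \ref{hyper} gives $H\geq\frac12H_0-C$, so $e^{-\beta H}$ is of trace class for all $\beta>0$. By remark \ref{mom}, $\R(M)$ contains the time zero Weyl operators and is irreducible. Hence there is a ground-state, and there is a KMS-state at every temperature, given by the Gibbs formula. Theorem \ref{mainth} applies to all of them.

Theorem \ref{tube} shows in addition that $\R((-T,T)\times I)$ consists of all bounded operators, for every nonvoid open interval $I$, as soon as $2T$ exceeds the length of $\Sigma$. Indeed, the envelope of this set then contains a neighbourhood of the circle $t=0$.\vspace{0.3cm}

\noindent{\bf The static plane} (see \cite{GJ2}). Let $\Sigma=\rz$. By finite propagation speed, the algebra $\R(\openset)$ of a bounded set does not depend on $\chi$ once $\chi=1$ on a sufficiently large interval. The same is true of its time translates for bounded times. One obtains a quasilocal $C^*$-algebra with a group of time translations and no cutoff. A state over it is locally normal if it is normal on each of these local algebras. The GNS-representation of such a state yields a $P(\phi)_2$ net. Our results apply to all locally normal ground- and KMS-states, whether or not they are unique or pure phases. We do not discuss their existence for general $N$.\vspace{0.3cm}

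In both examples the algebras of spacelike separated regions commute. Theorem \ref{mainth} therefore has the following consequence.

\begin{cor}
Consider a scalar field with a semibounded polynomial interaction of degree at least four on a smooth static cylinder or plane, in the GNS-representation of a locally normal ground- or KMS-state. The GNS-vector is cyclic and separating for the von Neumann algebra of every nonvoid open set whose causal complement has nonvoid interior.
\end{cor}

\end{document}
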